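\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\har}{h_{\mathrm{ar}}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Periodic subvarieties and primitive ideals]{Periodic subvarieties of surface fibrations over tori and primitive ideals of skew polynomial rings}
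\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated commutative algebra over a field of characteristic $0$ whose spectrum maps to a torus with fibres of dimension at most two, for example $k[x_1^{\pm1},\dots,x_d^{\pm1},y,z]$. For every automorphism $\sigma$ of $R$, we prove that the primitive ideals of $R[t;\sigma]$ are the locally closed primes and that those of $R[t^{\pm1};\sigma]$ are the rational primes. This extends the theorem of Bell and Ghioca on Laurent polynomial rings. The proof gives new cases of their question on periodic subvarieties and of the Zariski dense orbit conjecture. We also construct an automorphism with dense periodic points for which a proper closed subset meets every periodic orbit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A first statement of our results}
We begin with the terms from ring theory that appear in our main theorem. An ideal is \emph{primitive} if it is the annihilator of a simple left module. A prime ideal $P$ of a noetherian $k$-algebra $S$ is \emph{rational} if the centre of the Goldie quotient ring of $S/P$ is algebraic over $k$. It is \emph{locally closed} if it differs from the intersection of the primes properly containing it. For an automorphism $\sigma$ of a commutative ring $R$, we write $R[t;\sigma]$ and $R[t^{\pm1};\sigma]$ for the rings of polynomials and of Laurent polynomials over $R$ subject to $tr=\sigma(r)t$.

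The following result is proved in Section~\ref{sec:rings}.

\begin{theorem}\label{thm:rings}
Let $k$ be a field of characteristic $0$ and let $R$ be a finitely generated commutative $k$-algebra admitting a morphism $\Spec R\to\bG_m^d$, for some $d\ge0$, whose fibres have dimension at most $2$. For every $k$-algebra automorphism $\sigma$ of $R$:
\begin{enumerate}[\rm(a)]
\item a prime ideal of $R[t;\sigma]$ is primitive if and only if it is locally closed;
\item a prime ideal of $R[t^{\pm1};\sigma]$ is primitive if and only if it is rational.
\end{enumerate}
\end{theorem}

No compatibility between $\sigma$ and the morphism is assumed. Thus the theorem covers all automorphisms of $k[x_1^{\pm1},\dots,x_d^{\pm1},y,z]$, and of every commutative algebra that is finite over this ring. The case $R=k[x_1^{\pm1},\dots,x_d^{\pm1}]$ is due to Bell and Ghioca \cite[Theorem~1.1]{BG}.

\subsection{The background in ring theory}
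For the enveloping algebra of a finite-dimensional complex Lie algebra, the primitive, the rational and the locally closed primes coincide \cite{Dix,Moe}. For skew extensions of commutative rings they need not. There is a monomial automorphism of a Laurent polynomial ring in two variables for which $(0)$ is primitive but not locally closed in $R[t^{\pm1};\sigma]$, and rational but not primitive in $R[t;\sigma]$; see \cite{Jor} and \cite[Section~8]{BRS}. Hence the third condition cannot be added to either part of Theorem~\ref{thm:rings}.

Criteria for the primitivity of these rings were found by Jordan \cite{Jor} and by Leroy and Matczuk \cite{LM}. To apply them one has to understand the periodic subvarieties of $\Spec R$, which is already delicate for the affine plane \cite{BCM}. In Krull dimension two, automorphisms of polynomial growth were treated by Bell, Rogalski and Sierra \cite{BRS} over uncountable algebraically closed fields, and the dynamical results needed for those of exponential growth are due to Xie \cite{Xie15,Xie24}.

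\subsection{The geometric problem and our dynamical results}
Varieties are irreducible, and subvarieties are closed and irreducible. For an automorphism $\Phi$ of a variety $X$, consider the following properties.
\begin{enumerate}
\item[(I)] Some proper closed subset of $X$ contains every proper periodic subvariety.
\item[(II)] Some proper closed subset of $X$ contains an iterate of every proper periodic subvariety.
\end{enumerate}
Bell and Ghioca \cite{BG} asked whether (II) implies (I), and proved that it does on semiabelian varieties. This implication is the geometric content of part (a) above. Part (b) corresponds to the Zariski dense orbit conjecture, which predicts a dense orbit unless $\Phi$ \emph{preserves a non-constant fibration}, that is, fixes a non-constant rational function. In Section~\ref{sec:dyn} we prove the following results.

\begin{theorem}\label{thm:dyn}
Let $\Phi$ be an automorphism of an affine variety $X$ over an algebraically closed field $k$ of characteristic $0$. Let $B$ be a torus (possibly a point) or the affine line, let $g$ be an automorphism of the variety $B$, and let $\pi\colon X\dra B$ be a dominant rational map with $\pi\circ\Phi=g\circ\pi$. Assume that $\dim X-\dim B\le2$.
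\begin{enumerate}[\rm(a)]
\item Property {\rm(II)} implies property {\rm(I)}.
\item If $B$ is a torus and $\Phi$ preserves no non-constant fibration, then some point of $X(k)$ has a Zariski dense orbit.
\end{enumerate}
\end{theorem}

We write $\lambda_i$ for the dynamical degrees.

\begin{cor}\label{cor:three}
Let $\Phi$ be an automorphism of an affine threefold over an algebraically closed field of characteristic $0$. Suppose that $\lambda_1(\Phi)\ne\lambda_2(\Phi)$, or that some iterate of $\Phi$ is semiconjugate, by a dominant rational map, to a birational self-map of a curve or a surface. Then {\rm(II)} implies {\rm(I)}.
\end{cor}

We do not settle the question for all affine varieties. In particular, Theorem~\ref{thm:rings} remains open for $R=k[x,y,z]$, where Corollary~\ref{cor:three} describes the automorphisms still to be treated in part (a).

The basic dynamical result of \cite{BG} is that, for a dominant group endomorphism of a semiabelian variety, no proper closed subset meets every periodic orbit \cite[Theorem~1.2]{BG}. One might expect this whenever the periodic points are dense. That is false, so periodic subvarieties of positive dimension are essential to the question.

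\begin{theorem}\label{thm:example}
There is an automorphism of a complex affine variety $X$ of dimension at most $5$ whose periodic points are Zariski dense, and all of whose periodic orbits meet one proper closed subset of $X$.
\end{theorem}

\subsection{Related work in algebraic dynamics}
A map is \emph{cohomologically hyperbolic} if one of its dynamical degrees is larger than all the others. Xie \cite[Theorem~7.1]{Xie24} proved that every dense open set then contains a periodic orbit, so that (II) fails; this is the first case of Corollary~\ref{cor:three}. Kamensky and Moosa \cite{KM} studied the Dixmier--Moeglin problem for isotrivial systems. Dense orbits are known to exist for self-maps of semiabelian varieties \cite{GS}, for skew-linear maps over a base satisfying the conjecture \cite{GX}, and for birational maps over $\overline\Q$ with $\lambda_3<\lambda_1$ \cite{MX}, provided that no non-constant fibration is preserved. Theorem~\ref{thm:dyn} applies, for instance, to
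\[
(x,y,z)\longmapsto\bigl(g(x),\,z,\,P(x,z)-y\bigr)\quad\text{on }\bG_m^d\times\bA^2,
\]
for any automorphism $g$ and any regular function $P$. If $g$ is a translation, $d\ge2$ and $\deg_zP\ge2$, then $\lambda_1=\lambda_2=\lambda_3>1$, and the results just quoted do not apply.

The difficulty lies in the periodic subvarieties that are generically finite over $B$. When they are dense, we show that $\Phi$ has exponential degree growth on the fibres, adapting arguments of Diller and Favre \cite{DF}. We then bound their heights with recursive inequalities of the kind used in \cite{Wang,MW,Xie24,MS}. To bound their degrees over $B$, we use the fact that they are disjoint, in the spirit of \cite{Tot,Can}. They then lie in an algebraic family, as in the descent theory of Chatzidakis and Hrushovski \cite{CH}. In this family we find a new periodic member by the reduction modulo $p$ of Fakhruddin and Hrushovski \cite{Fak}, as developed in \cite{Xie15,Xie24}. Theorem~\ref{thm:example} uses the symmetric periodic orbits of a reversible map, whose relevance to such questions was shown by Dujardin and Favre \cite{DuF}.

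\section{Proofs of Theorems~\ref{thm:dyn} and \ref{thm:example} and of Corollary~\ref{cor:three}}\label{sec:dyn}

In this section $k$ is algebraically closed of characteristic $0$, and $\sigma=\Phi^*$. Properties (I) and (II) are unchanged when $\Phi$ is replaced by $\Phi^m$; for (II), replace the closed set $Y$ by $\bigcup_{0\le i<m}\Phi^{-i}(Y)$. The same is true of preserving a non-constant fibration, as one sees by taking symmetric functions. We shall use the theorem of Cantat \cite{Can} and Bell, Rogalski and Sierra \cite[Theorem~1.2]{BRS} that an automorphism preserving no non-constant fibration has only finitely many periodic hypersurfaces.

We first make some reductions concerning the base.

\begin{lemma}\label{lem:base}
Let $\Phi$ be an automorphism of $X$. Let $\pi\colon X\dra B$ be dominant, with $\dim B>0$, and let $g$ be a birational self-map of $B$ with $\pi\circ\Phi=g\circ\pi$. If every dense open subset of $B$ contains a periodic orbit of $g$, then {\rm(II)} fails for $\Phi$. In particular, {\rm(II)} fails if $\Phi$ preserves a non-constant fibration.
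\end{lemma}

\begin{proof}
Let $Y\subsetneq X$ be closed, and let $X'\subseteq X\setminus Y$ be a dense open set on which $\pi$ is defined. Choose a dense open set $U\subseteq B$, on which $g$ is defined, such that for $b\in U$ the fibre $X'_b$ is non-empty of pure dimension $\dim X-\dim B$, and $X'_b\cap\Phi^{-1}(X')$ is dense in it. If $b$ runs through a periodic orbit in $U$, then $\Phi$ permutes the components of the closures of the $X'_b$. These are proper periodic subvarieties, and none of them lies in $Y$.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $g$ be an automorphism of the variety underlying a torus $B$, and assume that it preserves no non-constant fibration. Write $g(b)=qA(b)$ with $A$ a group automorphism, and let $B_0$ be the largest $A$-stable subtorus on which $A$ is unipotent.
\begin{enumerate}[\rm(a)]
\item There is no periodic hypersurface in $B$.
\item After a change of origin, $q\in B_0$.
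\item If $B_0\ne B$, every dense open subset of $B/B_0$ contains a periodic orbit of the induced map.
\item If $B_0=B$, there is no proper periodic subvariety in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An equation of a periodic hypersurface has at least two terms, and a power of $g^*$ permutes these terms up to a common unit. The ratio of two of them is then fixed by a power of $g^*$, which is impossible.

(b) We have $B=B_0B_1$, where $B_1$ is a stable subtorus on which $A-1$ is surjective. Conjugation by a suitable translation from $B_1$ removes the $B_1$-part of $q$.

(c) By (b) the induced map is a group automorphism, and \cite[Theorem~1.2]{BG} applies.

(d) Let $\tau$ be a positive power of $g^*$, let $M$ be the character lattice, and put $M_j=\ker(A^*-1)^j\subseteq M$. We show by induction on $j$ that a non-zero $\tau$-stable ideal $I$ of $k[M_j]$ contains $1$. The case $j=0$ is clear. For $j>0$, the ring $k[M_j]$ is graded by $M_j/M_{j-1}$, and $\tau$ preserves each homogeneous component. Let $\Sigma$ be the support of a non-zero element of $I$ with as few components as possible; we may assume that $0\in\Sigma$. The degree zero parts of the elements of $I$ supported in $\Sigma$ form a non-zero $\tau$-stable ideal of $k[M_{j-1}]$. Hence $I$ contains an element $P$ supported in $\Sigma$ with degree zero part $1$. By minimality $\tau P-P=0$. So $P$ is constant, and $P=1$.
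\end{proof}

\begin{lemma}\label{lem:cover}
Let $(B,g)$ be as in Lemma~\ref{lem:torus}, or a non-trivial translation of $\bA^1$. Let $K'$ be a finite extension of $k(B)$ with an automorphism extending a positive power of $g^*$. Then the normalization $B'$ of $B$ in $K'$ is a torus isogenous to $B$, or is $\bA^1=B$, respectively. If $K'=k(Z)$ with $Z$ affine, and the automorphism comes from one of $Z$, then $B'\dra Z$ is a morphism.
\end{lemma}

\begin{proof}
The branch locus of $B'\to B$ is periodic, and it has pure codimension one by purity. So it is empty, and the first assertion follows from the description of the finite \'etale covers of $B$. The locus where $B'\dra Z$ is undefined also has pure codimension one, since $B'$ is normal and $Z$ is affine. Its image in $B$ is periodic, so it too is empty.
\end{proof}

We now fix the notation used until the end of the proof of Theorem~\ref{thm:dyn}. By Lemma~\ref{lem:base}, we may assume in both parts that $\Phi$ preserves no non-constant fibration. The union $H$ of the periodic hypersurfaces of $X$ is then a proper closed invariant set. If $B=\bA^1$ and $g$ has a fixed point, we remove it and obtain a torus. Otherwise $g$ is a translation, and we put $B_0=B$. Applying Lemma~\ref{lem:cover} to the algebraic closure of $k(B)$ in $k(X)$, we may assume that the generic fibre of $\pi$ is geometrically integral. If $B$ is a torus, we choose the origin so that $q\in B_0$. Put $K=k(B)$.

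Let $X^0$ be the domain of definition of $\pi$; it is invariant. A subvariety is \emph{horizontal} if it meets $X^0$ and dominates $B$. A \emph{multisection} is a horizontal subvariety of dimension $\dim B$. Every proper horizontal subvariety is a hypersurface or a multisection. The main case of the proof is the following one:
\begin{equation}\label{eq:main}
\dim X-\dim B=2,\ \text{ and the periodic multisections are Zariski dense in }X.
\end{equation}
Fix generators $y=(y_1,\dots,y_r)$ of $\cO(X)$ and put $y^{(n)}=\sigma^n(y)$. Each $y^{(n)}$ maps the generic fibre to $\bA^r\subset\bP^r$; let $L^{(n)}$ be the pullback of $\cO(1)$. When the fibre is a surface, the intersection number $L^{(i)}\cdot L^{(j)}$ can be computed on any projective model on which both maps are defined. It depends only on $|i-j|$, and we denote it by $d_{|i-j|}$.

\begin{prop}\label{prop:growth}
Under assumption \eqref{eq:main}, the limit of $d_n^{1/n}$ exists and is greater than $1$.
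\end{prop}

\begin{proof}
Extend $g^*$ to $\overline K$, and let $\cS^0$ be the smooth locus of the geometric generic fibre of $X^0\to B$. Then $\Phi$ induces an automorphism $\Psi$ of the scheme $\cS^0$, which is semilinear over $\overline K$ and acts on functions by $\sigma$. Its periodic points are dense, by \eqref{eq:main}. It has only finitely many periodic curves, because these lie over periodic hypersurfaces of $X$.

Let $\cS$ be a smooth projective compactification of $\cS^0$ on which $y$ is a morphism to $\bP^r$. The pullback $L$ of the hyperplane at infinity is effective, nef and big, and it is supported on the boundary $\cS\setminus\cS^0$.

\emph{Step 1: a stable model.} We recall the argument of \cite[Theorem~0.1]{DF}, since $\Psi$ is only semilinear. Let $\Gamma$ be the minimal resolution of the birational map $\Psi\colon\cS\dra\cS$. Suppose that there is an orbit segment $p_1,\dots,p_j$ such that $\Psi^{-1}$ is undefined at $p_1$ and $\Psi$ is undefined at $p_j$, and choose a shortest one. The $p_i$ are distinct boundary points, and $\Psi$ is a local isomorphism at $p_i$ for $i<j$. Blow up all $j$ points. Blowing up $\Gamma$ at the $j-1$ points over $p_1,\dots,p_{j-1}$ gives a resolution of the new map. So the difference of the Picard numbers of $\Gamma$ and $\cS$ decreases, and after finitely many steps no such segment exists.

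Now no iterate contracts a curve to a point of indeterminacy. Therefore $(\Psi^n)^*=(\Psi^*)^n$ on numerical classes for $n\ge0$. Put $L_n=(\Psi^n)^*L$, so that $d_n=L_n\cdot L$. Since $\Psi^*$ preserves the nef and the pseudoeffective cones, and $L$ is nef and big, $d_n$ is comparable to $\|(\Psi^*)^n\|$. Hence $d_n^{1/n}$ tends to the spectral radius of $\Psi^*$.

Suppose that this radius is $1$. By Kronecker's theorem we may replace $\Psi$ by an iterate and assume that the eigenvalues of $\Psi^*$ are $0$ or $1$. Then $L_n\equiv n^eD+O(n^{e-1})$, where $e\ge0$ and $D$ is a non-zero nef rational class with $\Psi^*D=D$. We shall obtain infinitely many periodic curves in $\cS^0$, which is a contradiction.

\emph{Step 2: the case $e=0$.} For $n\ge0$, the polar divisor of $\sigma^n(y_i)$ is at most $L_n$, an effective boundary divisor of bounded degree. So these functions span a finite-dimensional $\sigma$-stable $\overline K$-space $E$. Choose periodic points $x_1,\dots,x_s$, of common period $N$, such that evaluation at them is a bijection $E\to\overline K{}^s$. Since $(\sigma^N\phi)(x_i)=\sigma^N(\phi(x_i))$, the dual basis of $E$ is fixed by $\sigma^N$. One of its members $\phi$ is non-constant, and the level sets $\{\phi=c\}$ with $c\in k$ give infinitely many periodic curves.

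\emph{Step 3: the case $e\ge1$.} The classes $\Psi^n_*L$ are nef and satisfy $\Psi^n_*L\cdot L=d_n\to\infty$, while $\Psi^n_*L\cdot D=L\cdot D$. So $D$ is not big, and $D^2=0$.

Let $\omega$ be the canonical class of $\cS$. We claim that $\omega\cdot D<0$. Let $\mu\colon\widetilde\cS\to\cS$ be a sequence of blow-ups over the boundary such that $\nu=\Psi^n\circ\mu$ is a morphism. Write $\nu^*L=\mu^*L_n-\sum m_pE_p$, where the $E_p$ are the total transforms of the exceptional curves and $m_p\ge0$. Intersecting with the canonical class of $\widetilde\cS$ gives
\[
\sum m_p=\omega\cdot L-\omega\cdot L_n .
\]
Let $G$ be a boundary curve, with strict transform $\widetilde G$. Then $\nu_*\widetilde G$ is zero or a boundary curve, so $\nu^*L\cdot\widetilde G$ is bounded independently of $n$. The multiplicities of $G$ at the points blown up are bounded as well. Thus $L_n\cdot G\le C+C\sum m_p$ for a constant $C$. Summing over the components of $L$, we get $L_n\cdot L\le C_1-C_2\,\omega\cdot L_n$ with $C_2>0$. Dividing by $n^e$ gives $0<D\cdot L\le-C_2\,\omega\cdot D$, as claimed.

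By Riemann--Roch, a multiple of $D$ moves in a linear system of positive dimension. The moving part is nef and orthogonal to $D$, so it is proportional to $D$ by the Hodge index theorem. It therefore has square zero and defines a morphism from $\cS$ onto a curve, which we may take to have connected fibres. For a general fibre $G$ we have $D\cdot\Psi_*G=\Psi^*D\cdot G=0$, so $\Psi$ maps $G$ into a fibre. Thus the fibration is invariant, and the fibres through periodic points give infinitely many periodic curves.
\end{proof}

Next we turn this growth into polynomial identities. Let $V$ be $X$ or a horizontal hypersurface, and let $n,c$ be positive integers. An \emph{$(n,c)$-relation on $V$} consists of an integer $m\ge1$ and polynomials $P_0,\dots,P_r$ over $k[B]$, in three groups of $r$ variables and of degree at most $m$ in each group, such that the functions $p_i=P_i(y^{(-n)},y,y^{(n)})$ satisfy
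\begin{equation}\label{eq:relation}
p_0\ne0,\qquad p_i=p_0\,y_i^{cm}\quad(1\le i\le r)\qquad\text{on }V.
\end{equation}

A relation gives an inequality for any \emph{height}. By this we mean a function on $r$-tuples of elements of a domain, of the form
\[
h(\phi)=\int\log\max\{1,|\phi_1|_v,\dots,|\phi_r|_v\}\,dv .
\]
Here $v$ runs over a measure space of multiplicative seminorms, the archimedean ones have finite total mass, and $\log|p|_v$ is required to be integrable with non-negative integral for every $p\ne0$. Suppose that \eqref{eq:relation} holds in this domain, with tuples $\phi^-,\phi,\phi^+$ in place of $y^{(-n)},y,y^{(n)}$. Then $\int\log\max_i|p_i|_v\,dv$ is at least $cm\,h(\phi)$. By the triangle inequality it is at most $m(h(\phi^-)+h(\phi)+h(\phi^+))$ plus a constant. Hence
\begin{equation}\label{eq:ineq}
(c-1)\,h(\phi)\le h(\phi^-)+h(\phi^+)+C,
\end{equation}
where $C$ depends only on $h$ and the $P_i$. One may take $C=0$ if all the seminorms are non-archimedean and are at most $1$ on the coefficients of the $P_i$.

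\begin{lemma}\label{lem:relation}
Assume \eqref{eq:main}, and let $V$ be $X$ or a horizontal hypersurface that is not periodic. There is $\theta>1$ such that, for infinitely many $n$, there is an $(n,c)$-relation on $V$ with $c\ge\theta^n$.
\end{lemma}

\begin{proof}
Let $\overline V$ be the closure of the image of the generic fibre of $V$ under $(y^{(-n)},y,y^{(n)})$ in $(\bP^r_K)^3$, and put $\Delta=L^{(-n)}+L^{(0)}+L^{(n)}$. It is enough that $\Delta-cL^{(0)}$ be big on $\overline V$. Indeed, for large $m$ there is then a non-zero section of $m(\Delta-cL^{(0)})$. Its products with the $cm$-th powers of the coordinates of the middle factor are restrictions of forms of degree $(m,m,m)$. Dehomogenizing and clearing denominators gives the $P_i$.

Let $V=X$. By Siu's inequality \cite[Theorem~2.2.15]{Laz}, the class $\Delta-cL^{(0)}$ is big if $\Delta^2>2c\,\Delta\cdot L^{(0)}$. This holds if $c<d_{2n}/(d_0+2d_n)$, and that ratio grows exponentially by Proposition~\ref{prop:growth}.

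Now let $V$ be a hypersurface, so that $\overline V$ is a curve. Let $\delta_j\ge1$ be the degree of $L^{(j)}$ on the generic fibre of $V$, which is the degree of $L^{(0)}$ on that of $\Phi^j(V)$. It suffices to have $c<\delta_n/\delta_0$. Fix an $(n_0,c_0)$-relation on $X$ with $c_0\ge4$. Since $V$ is not periodic, its function $p_0$ vanishes on $\Phi^j(V)$ for only finitely many $j$. For the other $j$, apply \eqref{eq:ineq} to the usual height on the function field $k(\Phi^j(V))/K$. This gives $3\delta_j\le\delta_{j-n_0}+\delta_{j+n_0}$. The positive integers $\delta_{in_0}$ cannot decrease forever, so from some point on they at least double at each step.
\end{proof}

To apply these relations to multisections, we parametrize them. If $B$ is a torus with character lattice $M$, let $\Lambda=k[M\otimes\Q]$, with monomials $\chi^a$. Extend $a\mapsto\chi^a(q)$ to a homomorphism on $M\otimes\Q$, and extend $g^*$ to $\Lambda$ by $\sigma(\chi^a)=\chi^a(q)\chi^{a\circ A}$. If $B=\bA^1$, let $\Lambda=k[B]$.

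By Lemma~\ref{lem:cover}, a periodic multisection $Z$ is the closure of the image of a morphism $\zeta_Z\colon B_Z\to X$, where $B_Z$ is the normalization of $B$ in $k(Z)$. Embedding $k[B_Z]$ in $\Lambda$ over $k[B]$, we obtain a homomorphism $z\colon\cO(X)\to\Lambda$, which we call a \emph{parametrization} of $Z$. It is unique up to multiplying the monomials by roots of unity. The homomorphism $z_n=\sigma^{-n}\circ z\circ\sigma^n$ parametrizes $\Phi^n(Z)$, and
\begin{equation}\label{eq:shift}
z(y^{(n)})=\sigma^n\bigl(z_n(y)\bigr).
\end{equation}

We use two heights on $\Lambda$. For $B=\bA^1$, let $w$ be the height defined by the single absolute value $\exp(\deg)$. For a torus, fix a basis $\nu_1,\dots,\nu_s$ of the cocharacter lattice of $B_0$, and put
\[
w(\phi)=\sum_{l=1}^s\Bigl(\max_a\langle a,\nu_l\rangle+\max_a\langle a,-\nu_l\rangle\Bigr),
\]
where $a$ runs over $0$ and the exponents occurring in $\phi$. This is the height defined by the monomial valuations attached to the $\pm\nu_l$.

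The second height is defined when $B$ is a torus and $k$ is the algebraic closure of a finitely generated field $k_0$. Regard $k_0$ as a number field or as the function field of a normal projective variety, so that it has infinitely many places and a product formula \cite[Section~1.4]{BoG}. Given $\phi$, take a finite extension containing its coefficients. At a non-archimedean place $v$ of this extension, use the Gauss norm on $\Lambda$. At an archimedean place, use evaluation at the points of the unit compact torus of a cover on which $\phi$ is defined, with Haar probability measure. Summing over $v$ with the weights of the absolute Weil height defines $\har(\phi)$, independently of these choices. If $p\in\Lambda$ is non-zero and $\gamma$ is its coefficient at a vertex of its Newton polytope, then its Gauss norm or Mahler measure at $v$ is at least $|\gamma|_v$. By the product formula, $\har$ is therefore a height in our sense.

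For $h=w$ or $h=w+\har$, the number $h(Z)=h(z(y))$ does not depend on the parametrization $z$ of $Z$.

\begin{lemma}\label{lem:distortion}
For $h=w$ and for $h=w+\har$, there is a polynomial $\kappa$ such that $h(\sigma^n\phi)\le\kappa(|n|)\,h(\phi)$ for all $n\in\Z$ and all $\phi\in\Lambda^r$.
\end{lemma}

\begin{proof}
The case $B=\bA^1$ is clear. For a torus, $A$ is unipotent on the span of the $\nu_l$, which gives the assertion for $w$.

For each place $v$ we have $\log|\chi^a(q)|_v=\langle a,\xi_v\rangle$, where $\xi_v$ lies in the real span of the $\nu_l$ because $q\in B_0$. Almost all $\xi_v$ vanish. The map $\sigma^n$ is a translation followed by a monomial automorphism, and the latter preserves $\har$. The translation multiplies $\chi^a$ by a scalar of absolute value $\exp\langle a,\xi_{v,n}\rangle$, where $\xi_{v,n}$ is the polynomial in $n$ that equals $\sum_{0\le i<n}A^i\xi_v$ for $n\ge0$.

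We claim that such a translation, with vector $\xi$, increases the contribution of $v$ by at most $\max_a\langle a,\xi\rangle$, with $a$ as in the definition of $w$. For a Gauss norm this is clear. At an archimedean place, let $\rho(\xi)$ be the contribution after translation. It is the mean of a plurisubharmonic function over a translate of the compact torus, so it is convex in $\xi$. Also $\rho(u\xi)\le u\max_a\langle a,\xi\rangle+O(1)$ as $u\to+\infty$, and the claim follows by convexity. Summing over $v$, we find that $\har(\sigma^n\phi)-\har(\phi)$ is at most a polynomial in $|n|$ times $w(\phi)$.
\end{proof}

\begin{prop}\label{prop:bounded}
Assume \eqref{eq:main}, and let $h$ be $w$ or $w+\har$. Then $h$ is bounded on the set of periodic multisections not contained in $H$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:relation}, choose an $(n,c)$-relation on $X$ with $c\ge2\kappa(n)+2$. Choose one with the same property, possibly for another $n$, on each non-periodic horizontal component $V$ of the zero set of its function $p_0$.

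It is enough to bound $h(Z)$ when $Z$ has the largest height in its orbit. Since $Z\not\subseteq H$, there are two possibilities. The first is that $Z$ lies in one of the $V$ and in the zero set of the function $p_0$ chosen for $V$; there are finitely many such multisections. The second is that one of our finitely many relations holds on $Z$ with $p_0|_Z\ne0$. In that case \eqref{eq:ineq}, \eqref{eq:shift} and Lemma~\ref{lem:distortion} give
\[
(c-1)h(Z)\le\kappa(n)\bigl(h(\Phi^{-n}Z)+h(\Phi^nZ)\bigr)+C\le2\kappa(n)h(Z)+C,
\]
and so $h(Z)\le C$.
\end{proof}

A bound on $w$ does not bound the denominators of the exponents. The next lemma deals with these.

\begin{lemma}\label{lem:degree}
Assume that $B_0=B$ and $\dim X-\dim B=2$. If a hypersurface $V\subset X$ contains infinitely many periodic multisections, then it contains infinitely many of bounded degree over $B$.
\end{lemma}

\begin{proof}
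If $B$ is a point or $\bA^1$, all these degrees are $1$. So let $B$ be a torus of dimension $d\ge1$, and let $Z_1,Z_2,\dots$ be distinct periodic multisections in $V$, none contained in its singular locus. Write $\zeta_j\colon B_j\to X$ for $\zeta_{Z_j}$. The sets $\zeta_j^{-1}(X\setminus X^0)$ and $\zeta_j^{-1}(Z_i)$, for $i\ne j$, project to proper periodic closed subsets of $B$. By Lemma~\ref{lem:torus}(d) they are empty. Hence the $\zeta_j$ lift to the normalization $V'$ of $V\cap X^0$, and their images $D_j$ are pairwise disjoint. Each $D_j$ is a closed prime divisor, since $B_j\to B$ is finite, and is birational to the torus $B_j$.

We claim that some non-constant $\psi\in k(V)$ is constant on each of infinitely many $D_j$. If a smooth projective model of $V$ has non-zero Albanese variety, then the Albanese map contracts every $D_j$, and we take for $\psi$ the pullback of a suitable rational function. Otherwise the divisor class group of $V'$ is finitely generated. There are then $\phi_1,\phi_2\in k(V)$ whose divisors on $V'$ are non-zero and are supported on two disjoint finite sets of the $D_j$. Together with the coordinates $x_1,\dots,x_d$ of $B$, they are multiplicatively independent modulo constants. As $\dim V=d+1$, there is a non-zero polynomial $Q$ with $Q(\phi_1,\phi_2,x_1,\dots,x_d)=0$. For all but finitely many $j$, the functions $\phi_1,\phi_2$ pull back to units on $B_j$, that is, to scalar multiples of characters. By the linear independence of characters, the ratio of some two terms of $Q$ is constant on $D_j$. One pair of terms serves for infinitely many $j$, and its ratio is the required $\psi$.

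A place of $k(V)/K$ is trivial on the elements algebraic over $K$. Since $\psi-c$ vanishes on $D_j$ for some $c\in k$, the function $\psi$ is transcendental over $K$. Each of our $D_j$ lies over a rational place of $K(\psi)$, so its degree over $B$ is at most $[k(V):K(\psi)]$.
\end{proof}

We can now prove the first half of our dynamical theorem.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}(a)]
Suppose that (II) holds and (I) fails. We may take the closed set in (II) to be $Y=\{\alpha=0\}$ with $0\ne\alpha\in\cO(X)$. By Lemmas~\ref{lem:base} and \ref{lem:torus}, we have $B_0=B$, and $B$ has no proper periodic subvariety. Thus every periodic subvariety meeting $X^0$ is horizontal. Since (I) fails, \eqref{eq:main} holds.

\emph{Step 1: an algebraic family.} Infinitely many periodic multisections not contained in $H$ lie in $Y$, hence in a single component $V$ of $Y$. This component is not periodic. By Lemma~\ref{lem:degree}, infinitely many of them have degree at most some $\delta$ over $B$. Their iterates are dense in $X$, since the closure of these iterates is invariant and contains $V$. Let $\cP$ be the set of all parametrizations of these iterates.

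Every $z\in\cP$ takes values in the $\sigma$-stable ring $\Lambda'=k[\frac1{\delta!}M]$, or in $\Lambda'=k[B]$ if $B=\bA^1$. Since $B_0=B$, Proposition~\ref{prop:bounded} for $w$ shows that all the $z(y_i)$ lie in one finite-dimensional subspace $E\subseteq\Lambda'$. Identify $z$ with $z(y)\in E^r$. The points of the Zariski closure $\overline\cP\subseteq E^r$ are again homomorphisms $\cO(X)\to\Lambda'$. The map $F(z)=\sigma^{-1}\circ z\circ\sigma$ and its inverse are given by polynomials in the coordinates of $z$, and they preserve $\cP$. So $F$ is an automorphism of $\overline\cP$.

Choose a component $\cH$ of $\overline\cP$ such that the multisections parametrized by $\cP\cap\cH$ are dense in $X$. Replacing $\Phi$ by an iterate and enlarging $Y$ accordingly, we may assume that $F(\cH)=\cH$. Let $\eta\in(\cO(\cH)\otimes\Lambda')^r$ be the tuple whose value at $z$ is $z(y)$, and put $\eta^{(n)}=((F^n)^*\otimes\sigma^n)\eta$. Fix an $(n,c)$-relation on $X$ with $c\ge4$. By \eqref{eq:shift} and the density of $\cP\cap\cH$ in $\cH$, the identities \eqref{eq:relation} hold for $(\eta^{(-n)},\eta,\eta^{(n)})$. By the choice of $\cH$, neither $z(\alpha)$ nor the resulting element $p_0(z)$ vanishes identically on $\cH$. Let $\cU\subseteq\cH$ be a smooth dense open set on which one fixed coefficient of $z(\alpha)$, and one of $p_0(z)$, are invertible.

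\emph{Step 2: an isolated periodic point modulo $p$.} Spread out $\cH\subseteq E^r$, $\cU$, the maps $F^{\pm1}$ and $\sigma^{\pm1}$, and the identities over a regular finitely generated subring $\mathfrak o\subset k$. We may assume that $\cU$ is smooth over $\mathfrak o$ with geometrically irreducible fibres. Fix a maximal ideal $\mathfrak m$, and let $\mathrm{Fr}$ be the Frobenius map of its finite residue field.

Hrushovski's theorem \cite{Hru}, \cite[Theorem~0.1]{Var} says that, on a geometrically irreducible variety over a finite field, a geometrically irreducible correspondence that dominates both factors meets the graph of $\mathrm{Fr}^j$ for all large $j$. So there is $\bar z\in\cU(\overline\F_p)$ with $F(\bar z)=\mathrm{Fr}^j(\bar z)$. Then $F^i(\bar z)=\mathrm{Fr}^{ij}(\bar z)$ for all $i\ge0$. Hence $\bar z$ is periodic, say of period $N$, and its orbit lies in $\cU$.

We claim that $\bar z$ is an isolated fixed point of $F^N$ in the special fibre. Otherwise there is an irreducible curve $G$ through $\bar z$, over $\overline\F_p$, with $F^N(G)=G$. Each $G_i=F^i(G)$ meets $\cU$. Consider the domain $\cO(G_i)\otimes\Lambda'$, with $\Lambda'$ now taken over $\overline\F_p$. The Gauss norms attached to the places of $G_i$ define a height on it. For this height, $\eta$ has height $\deg G_i>0$, the degree being taken in the affine space $E^r$. The automorphism $\sigma$ of $\Lambda'$ preserves the Gauss norms, so $\eta^{(\pm n)}$ has height $\deg G_{i\pm n}$. Thus \eqref{eq:ineq} holds with $C=0$ and gives
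\[
3\deg G_i\le\deg G_{i-n}+\deg G_{i+n}.
\]
This is absurd when $\deg G_i$ is maximal, and the claim follows.

\emph{Step 3: lifting.} Near $\bar z$, the fixed scheme of $F^N$ in $\cU$ is defined by $\dim_k\cH$ equations, because $\cU$ is smooth over $\mathfrak o$. So a component through $\bar z$ has local dimension at least $\dim\mathfrak o_{\mathfrak m}$. Its fibre over $\mathfrak m$ has dimension zero at $\bar z$, and therefore it dominates $\Spec\mathfrak o$. It meets the open set $\bigcap_{0\le i<N}F^{-i}(\cU)$. We obtain $z\in\cH(k)$ with $F^N(z)=z$ whose orbit lies in $\cU$.

The kernel of $z$ defines a periodic subvariety $Z\subset X$ of dimension at most $\dim B<\dim X$. As $F^i(z)(\alpha)\ne0$ for all $i$, no iterate of $Z$ lies in $Y$. This contradicts (II).
\end{proof}

The second half uses the arithmetic height.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}(b)]
We may assume that $k$ is the algebraic closure of a finitely generated field $k_0$ over which all the data are defined. The map $g$ preserves no non-constant fibration, so by \cite[Theorem~1.1]{GS} some $b\in B(k)$ has a dense orbit. We enlarge $k_0$ so that $b$ is rational over it.

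Let $X_b\subseteq X^0$ be the fibre over $b$. Every periodic subvariety meeting $X_b$ is horizontal. Moreover, no proper closed invariant set $H'$ contains $X_b$. Indeed, $\pi(X^0\setminus H')$ is invariant and contains a dense open set, so it contains $b$.

The components of an orbit closure are periodic. Hence a point of $X_b\setminus H$ has a dense orbit unless $\dim X-\dim B=2$ and the point lies on a periodic multisection. If \eqref{eq:main} fails, the theorem follows from the preceding paragraph.

Assume \eqref{eq:main}, and fix a non-archimedean place $v_0$ of $k_0$ at which the coordinates of $b$ are units. Suppose that $x\in X_b\setminus H$ lies on a periodic multisection $Z$, with parametrization $z$. The closure of $Z\setminus\zeta_Z(B_Z)$ is periodic of dimension less than $\dim B$, so it does not contain $x$. Thus $x=\zeta_Z(b')$ for a point $b'$ above $b$. All monomials are units at $b'$ at every place $v$ above $v_0$. So $|y_i(x)|_v$ is at most the Gauss norm of $z(y_i)$ at $v$. Every place contributes a non-negative amount to $\har(Z)$. By Proposition~\ref{prop:bounded}, the contribution of the places above $v_0$ to the Weil height of $y(x)$ is therefore bounded independently of $x$.

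Some $y_i$ is non-constant on a component of $X_b\setminus H$, and so takes all but finitely many values in $k$ there. Choose $x$ such that $y_i(x)\in k_0$ and $|y_i(x)|_{v_0}$ is very large. Then $x$ lies on no periodic multisection, and its orbit is dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Assume (II), so that $\Phi$ preserves no non-constant fibration. Since $\lambda_0=\lambda_3=1$, the inequality $\lambda_1\ne\lambda_2$ would make $\Phi$ cohomologically hyperbolic, contradicting \cite[Theorem~7.1]{Xie24}. So, after iteration, we have a semiconjugacy $\pi\colon X\dra B$ to a birational map $g$ of a smooth projective curve or surface.

Suppose that $B$ is a surface. Lemma~\ref{lem:base} and the same theorem of Xie give $\lambda_1(g)=1$. We apply \cite[Theorem~0.2]{DF}, which holds over $k$ by the Lefschetz principle. Either $g$ preserves a fibration over a curve, and we replace $B$ by that curve, or an iterate of $g$ is birationally conjugate to an element of a connected algebraic group of automorphisms. In the second case, after further iteration, $g$ generates a dense subgroup of a connected commutative group. By Rosenlicht's theorem this group has a dense orbit, and we replace $B$ by the orbit, which has no proper periodic subvariety. Every proper periodic subvariety of $X$ meeting the domain of $\pi$ is then a hypersurface, and (I) follows.

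Suppose that $B$ is a curve. As $g$ has infinite order, the genus is at most $1$. In genus $0$, remove a fixed point and apply Theorem~\ref{thm:dyn}(a). In genus $1$, the map $g$ has no periodic point, so every periodic subvariety meeting the domain of $\pi$ dominates $B$. It cannot be a curve, since an affine curve with an automorphism of infinite order is rational. Again only hypersurfaces remain, and (I) holds.
\end{proof}

We end the section with the example.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
On $\bG_m^2$ put $\gamma(x,y)=(y,y^3/x)$ and $\iota(x,y)=(y,x)$, so that $\iota\gamma\iota=\gamma^{-1}$. No eigenvalue of the matrix of $\gamma$ is a root of unity, so the periodic points of $\gamma$ are the torsion points. Let $\tau_0,\tau_1,\tau_2\in\mathbb C$ be algebraically independent over $\Q$, and put $\ell(x,y)=\tau_0+\tau_1(x+y)+\tau_2xy$. Define an automorphism of $\bG_m^2\times\bA^3$ by
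\[
\Theta(x,y,u,u',s)=\bigl(\gamma(x,y),\ \ell(x,y)u-u'-1,\ u,\ s+(x-y)u\bigr).
\]

Let $Q_n=(x_n,y_n)=\gamma^n(Q_0)$, with $Q_N=Q_0$. The fixed points of $\Theta^N$ above $Q_0$ have $s$ arbitrary and $(u,u')=(u_0,u_{-1})$, where $(u_n)_{n\in\Z/N}$ satisfies
\begin{equation}\label{eq:example}
\ell(Q_n)u_n-u_{n+1}-u_{n-1}=1\quad(n\in\Z/N),\qquad\sum_{n\in\Z/N}(x_n-y_n)u_n=0.
\end{equation}
The determinant of the first $N$ equations is a polynomial in $\tau=(\tau_0,\tau_1,\tau_2)$ over $\overline\Q$, with leading form $\prod_n\ell(Q_n)\ne0$. So these equations have a unique solution, and it lies in $\overline\Q(\tau)^N$. If $\tau$ is replaced by $\lambda\tau$, then $\lambda u_n\to1/\ell(Q_n)$ as $\lambda\to\infty$. Hence the last equation implies
\[
\sum_{n\in\Z/N}\frac{x_n-y_n}{\ell(Q_n)}=0\quad\text{in }\overline\Q(\tau).
\]
The linear forms $\ell(Q)$ and $\ell(Q')$ in $\tau$ are proportional only when $Q'\in\{Q,\iota Q\}$. So either $x_0=y_0$, or the pole along $\ell(Q_0)=0$ is cancelled by a term coming from $\iota Q_0$. In both cases $\iota Q_0=Q_j$ for some $j$. Then $\iota Q_i=Q_{j-i}$ for all $i$, and for $i=\lfloor j/2\rfloor$ the point $\iota Q_i$ is $Q_i$ or $\gamma(Q_i)$. Thus every periodic orbit of $\Theta$ meets
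\[
Y_0=\{(x-y)(x^2-y^3)=0\}.
\]

Conversely, let $Q_0$ be a torsion point with $x_0=y_0$. Then $Q_{-n}=\iota Q_n$, and uniqueness gives $u_{-n}=u_n$. The sum in \eqref{eq:example} changes sign under $n\mapsto-n$, so it vanishes, and there are periodic points above $Q_0$. The orbits of these $Q_0$ are dense in $\bG_m^2$, because the diagonal is not periodic.

We may therefore choose a component $X$ of the closure of the periodic points of $\Theta$ that dominates $\bG_m^2$. Take $m\ge1$ with $\Theta^m(X)=X$. The periodic points of $\Theta^m|_X$ are dense, and every periodic orbit meets the proper closed subset $X\cap\bigcup_{0\le i<m}\Theta^{-i}(Y_0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rings}}\label{sec:rings}

Now $k$ is any field of characteristic $0$. Put $S=R[t;\sigma]$ and $T=R[t^{\pm1};\sigma]$. We recall the facts from ring theory that we need.

Both rings satisfy the Nullstellensatz, so their locally closed primes are primitive and their primitive ideals are rational; see \cite{McC} and \cite[Section~3]{BG}. We must prove the two converses. A prime of $S$ containing $t$ has a commutative quotient, so it is maximal if it is primitive. Any other prime $P$ of $S$ or $T$ meets $R$ in a \emph{$\sigma$-prime} ideal, that is, in the intersection of a finite $\sigma$-orbit of prime ideals. The hypothesis on $R$ passes to quotients, so we may assume that $P\cap R=(0)$. Then $R$ is reduced, and $\sigma$ permutes its minimal primes transitively.

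If $\sigma$ has finite order, then $S$ and $T$ satisfy a polynomial identity, and their rational primes are maximal. We may therefore assume that $\sigma$ has infinite order. By Irving's theorem \cite[Theorem~4.3]{Irv}, every non-zero prime of $T$, and every non-zero prime of $S$ not containing $t$, then meets $R$ non-trivially. In particular $P=(0)$.

The components of $\Spec(R\otimes_k\bar k)$ all have the same dimension. Choose $m\ge1$ such that $\sigma^m$ preserves each of them. Let $X$ be any component, and let $\Phi$ be its automorphism induced by $\sigma^m$. The next lemma makes the map to a torus equivariant.

\begin{lemma}\label{lem:units}
If $\Phi$ preserves no non-constant fibration, then $(X,\Phi)$ satisfies the hypotheses of Theorem~\ref{thm:dyn}, with $B$ a torus.
\end{lemma}

\begin{proof}
The group $\cO(X)^*/\bar k^*$ is free of finite rank. Representatives of a basis define a morphism $\pi\colon X\to\bG_m^s$, and $\Phi$ induces an automorphism $g$ of the variety $\bG_m^s$ with $\pi\circ\Phi=g\circ\pi$. The given morphism to $\bG_m^d$ factors through $\pi$, so the fibres of $\pi$ have dimension at most $2$. The closure $B$ of $\pi(X)$ is invariant under $g$, and $g|_B$ preserves no non-constant fibration. By \cite[Lemma~3.1]{BG}, such a subvariety is a translate of a subtorus.
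\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}(a)]
Suppose that $S$ is primitive. By the theorem of Leroy and Matczuk \cite[Theorem~3.10]{LM}, there is $a\in R$ such that all the products $a\sigma(a)\cdots\sigma^n(a)$ are non-zero, and every non-zero $\sigma$-stable ideal contains one of them. The element $a$ lies in no minimal prime, since otherwise one of the products would vanish. So the zero set $Y$ of $a\sigma(a)\cdots\sigma^{m-1}(a)$ in $X$ is a proper closed subset.

Let $Z\subset X$ be a proper periodic subvariety, and let $\mathfrak p$ be the prime of $R$ below it. Then $\mathfrak p$ is not minimal and has a finite orbit, so $\bigcap_i\sigma^i(\mathfrak p)\ne(0)$. Hence $\sigma^i(a)\in\mathfrak p$ for some $i\ge0$, and some iterate of $Z$ lies in $Y$. Thus (II) holds. By Lemmas~\ref{lem:base} and \ref{lem:units} and Theorem~\ref{thm:dyn}(a), property (I) holds for every component $X$.

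Let $J$ be the ideal of the elements of $R$ that vanish on the finitely many proper closed sets provided by (I). These sets have dimension less than $\dim R$, so $J\ne(0)$. The zero set of a non-zero $\sigma$-prime ideal is a union of proper periodic subvarieties of the components, so the ideal contains $J$. It follows that every non-zero prime of $S$ contains $Jt$. Hence $(0)$ is locally closed.
\end{proof}

The same argument proves (a) for a three-dimensional affine domain over $\bar k$ whose automorphism is as in Corollary~\ref{cor:three}, since all its proper quotients have dimension at most $2$.

\begin{proof}[Proof of Theorem~\ref{thm:rings}(b)]
Suppose that $(0)$ is rational in $T$. The $\sigma$-fixed elements of the total quotient ring $Q(R)$ are central in the Goldie quotient ring of $T$, so they are algebraic over $k$.

Let $\phi\in\bar k(X)$ be fixed by $\Phi$, and extend it by zero on the other components to an element of $Q(R)\otimes_k\bar k$. Its orbit under $\sigma$ and $\mathrm{Gal}(\bar k/k)$ is finite. The elementary symmetric functions of this orbit are $\sigma$-fixed elements of $Q(R)$. Hence $\phi$ is algebraic over $k$, and so it is constant. By Lemma~\ref{lem:units} and Theorem~\ref{thm:dyn}(b), some point of $X(\bar k)$ has a dense orbit. The maximal ideal $\mathfrak m$ of $R$ below it satisfies $\bigcap_{n\in\Z}\sigma^n(\mathfrak m)=(0)$.

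We conclude as in \cite{Jor}. The ideals $\sigma^n(\mathfrak m)$ are pairwise distinct, for otherwise $R$ would be a finite product of finite extensions of $k$, and $\sigma$ would have finite order. So the module
\[
T/T\mathfrak m=\bigoplus_{n\in\Z}t^n\otimes R/\mathfrak m
\]
is a sum of pairwise non-isomorphic simple $R$-modules, which $t$ permutes transitively. It is therefore a simple $T$-module. Its annihilator is a prime ideal meeting $R$ in $(0)$, hence is zero. Thus $T$ is primitive.
\end{proof}

\end{document}
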